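\documentclass[leqno,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Ker}{\mathrm{Ker}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Pf}{\mathrm{Pf}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}

\title[Invariant Hilbert schemes of symplectic reductions]{A short proof of Terpereau's theorems on invariant Hilbert schemes of symplectic reductions}
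\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be one of the groups $GL(V)$, $O(V)$, $Sp(V)$, and let $\mu$ be the moment map of the $G$-module $(V\oplus V^*)^{\oplus m}$. Terpereau determined when the main component of the invariant Hilbert scheme is a symplectic desingularization of $\mu^{-1}(0)/\!/G$, and found six families in which it is a non-symplectic one. We give a short proof of both results, for the three groups at once. It requires no computation of Hilbert functions, Borel-fixed ideals or tangent spaces, and no classification of symplectic desingularizations. The main point is that each module of covariants is generated in a single degree.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the main results}

The ground field is $\CC$. Consider a reductive group $G$ and a reduced affine $G$-scheme $X$ whose quotient $Y:=X/\!/G$ is irreducible, and write $\nu:X\to Y$ for the quotient morphism. The \textit{invariant Hilbert scheme} $\Hilb^G_{h_0}(X)$ of Alexeev and Brion \cite{AB,Br} classifies the $G$-stable closed subschemes of $X$ whose coordinate ring is isomorphic, as a $G$-module, to that of a general fiber of $\nu$. It comes with a projective \textit{Hilbert-Chow morphism} to $Y$, which is an isomorphism over the flat locus of $\nu$. The closure of the preimage of that locus is an irreducible variety $\HH$, the \textit{main component}. We denote by
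$$\gamma:\ \HH\to Y$$
the restriction of the Hilbert-Chow morphism.

Now let $V$ be a vector space of dimension $n\geq1$, let $G$ be $GL(V)$, $O(V)$ or $Sp(V)$, and let $\mu$ be the moment map of the symplectic $G$-module
$$W:=(V\oplus V^*)^{\oplus m}.$$
We take $X=\mu^{-1}(0)$ with its reduced structure, so that $Y$ is the \textit{symplectic reduction} of $W$. Two conventions of \cite{Te2} are kept. First, we leave out the trivial cases in which $Y$ is a point: thus $m\geq1$ for $O(V)$, and $m\geq2$ for the other two groups. Second, if $G=Sp(V)$ and $m\leq n$ is even, then $\mu^{-1}(0)/\!/G$ has two irreducible components; in this case $Y$ denotes either of them, and $X$ its reduced preimage.

Our purpose is to give a simpler proof of the two main theorems of \cite{Te2}.

\begin{thmA}[Terpereau]
The morphism $\gamma:\HH\to Y$ is a symplectic desingularization exactly in the following cases:
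\begin{itemize}
\item $G=GL(V)$, with $m$ even and $n\geq m-1$;
\item $G=O(V)$, with $n\geq 2m-1$;
\item $G=Sp(V)$, with $m$ even and $n\geq 2m-2$.
\end{itemize}
In these cases $Y$ has no other symplectic desingularization.
\end{thmA}

\begin{thmB}[Terpereau]
Assume that one of the following holds:
\begin{itemize}
\item $G=GL(V)$, with $n=1$, $m\geq3$ or with $n=2$, $m\geq4$;
\item $G=O(V)$, with $n\in\{1,2\}$ and $m\geq2$;
\item $G=Sp(V)$, with $n=2$, $m\geq3$ or with $n=4$, $m\geq4$.
\end{itemize}
Then $\gamma$ is a desingularization, and it strictly dominates every symplectic desingularization $T\to Y$: it factors through a morphism $\HH\to T$ that is not an isomorphism.
\end{thmB}

The case $G=Sp_2$, $m=3$ is due to Becker \cite{Be}. The proof in \cite{Te2} has three parts. A reduction principle expresses $\HH$ in terms of the invariant Hilbert scheme of a smaller $G$-module. That scheme is then described by the main theorem of \cite{Te1}, which is proved group by group, in \cite{Te1} and in the thesis \cite{Te0}, by finding the Borel-fixed ideals and computing the tangent spaces there. (Lehn and Terpereau \cite{LT} later extended this local method.) Finally, the outcome is compared with the list of symplectic desingularizations given by the work of Fu and Namikawa \cite{Fu,FN}; see also \cite{BF}.

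Here we never look at an ideal on the boundary of $\HH$. Let $S\to Y$ be the standard desingularization by a vector bundle over a flag variety. Each irreducible $G$-module $M$ defines a rational map $\kappa_M$ from $Y$ to a Grassmannian, and a birational model of $Y$ maps to $\HH$ if and only if all the $\kappa_M$ are regular on it. For our groups the covariants of type $M$ are generated in one degree, so $\kappa_M$ is invariant under scaling and descends to the projective bundle $\PP(S)$. In the cases $GL_2$, $O_2$, $Sp_4$, which are the difficult ones in \cite{Te0,Te1}, this bundle consists of an open orbit and an orbit of codimension one. An equivariant rational map from it to a Grassmannian is therefore regular. This handles all $M$ at once, and it is the main new step.

Several ingredients are borrowed. The maps $\kappa_M$ were introduced by Becker \cite[\S4]{Be}, following ideas of Brion and of Haiman and Sturmfels \cite{HS}. The use of linear and quadratic covariants to map $\HH$ to explicit varieties comes from \cite{Be,Te1,Te2}. The link between Theorem A and flatness, and the bounds for flatness that we reprove in Section \ref{secflat}, are Terpereau's. Lemma \ref{lift} is the familiar flattening of a module by the closure of a graph (see \cite{OZ}), and Lemma \ref{onedegree} is essentially Weyl's construction of traceless tensors \cite{We}.

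Apart from textbook facts on algebraic varieties, flag varieties and moment maps, we use only the first fundamental theorem of invariant theory and the basic properties of $\Hilb^G_{h_0}(X)$ stated in Section \ref{secgen}. Section \ref{secred} describes $S$, and Section \ref{secmain} compares $\HH$ with $S$ and proves the theorems. The other components of the invariant Hilbert scheme, also studied in \cite{Te2}, play no role in Theorems A and B and are not discussed.

\section{Generalities on symplectic desingularizations and invariant Hilbert schemes}\label{secgen}

\subsection{Symplectic desingularizations}

Our variety $Y$ will be the closure of a nilpotent orbit $U$, which carries the Kirillov-Kostant-Souriau form $\omega$. A \textit{desingularization} is a proper birational morphism $T\to Y$ from a smooth variety. It is \textit{symplectic} if the pull-back of $\omega$ extends to a non-degenerate $2$-form on $T$. (This amounts to being crepant \cite[Proposition 1.1]{Fu}, so the choice of the form does not matter.)

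\begin{lemma}\label{etale}
Let $g:T\to T'$ be a birational morphism of smooth varieties. If some $2$-form on $T'$ pulls back to a non-degenerate form on $T$, then $g$ is \'etale. If moreover $g$ is proper, then it is an isomorphism.
\end{lemma}

\begin{proof}
The kernel of $dg$ lies in the kernel of the pulled-back form, so it is zero. The last assertion follows from Zariski's Main Theorem.
\end{proof}

\subsection{Morphisms to the main component}

Let $G$ be reductive, and let $X$ be a reduced $G$-stable closed subscheme of a $G$-module $W$, with irreducible quotient $Y$. Fix a dense open subset $U\subset Y$ over which $\nu$ is flat. We use the following facts \cite[Theorem 2.11, Propositions 3.12 and 3.15]{Br}.
\begin{itemize}
\item Morphisms $T\to\Hilb^G_{h_0}(X)$ correspond to $G$-stable closed subschemes of $T\times X$ that are flat over $T$ and whose fibers have the same multiplicities as the fibers of $\nu$ over $U$.
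\item The Hilbert-Chow morphism is projective, it is an isomorphism over $U$, and the universal family lies in $\Hilb^G_{h_0}(X)\times_YX$.
\end{itemize}
By a \textit{model} of $Y$ we mean an irreducible variety $T$ with a morphism $T\to Y$ that is an isomorphism over $U$. We regard $U$ as an open subset of every model, in particular of $\HH$. A $Y$-morphism between models is the identity on $U$. Hence two models admitting $Y$-morphisms in both directions are isomorphic.

For each $M\in\Irr(G)$, choose a finite dimensional space $F_M$ that generates the $\CC[W]^G$-module of covariants $\Mor^G(W,M)$. Let $\ZZ\subset T\times_YX$ be a $G$-stable closed subscheme, with projection $p:\ZZ\to T$. The invariants of $W$ restrict on $\ZZ$ to functions coming from $T$. As $G$ is reductive, we get a surjection
\begin{equation}\label{surj}
\OO_T\otimes F_M\twoheadrightarrow \cC_M(\ZZ):=(p_*\OO_\ZZ\otimes M)^G.
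\end{equation}
Moreover $p_*\OO_\ZZ\cong\bigoplus_M\cC_M(\ZZ)\otimes M^*$, so $p$ is flat if and only if all the coherent sheaves $\cC_M(\ZZ)$ are locally free. Applied to the universal family, (\ref{surj}) yields a morphism to a Grassmannian of subspaces of $F_M$:
$$\kappa_M:\ \HH\to\Gr(F_M),\qquad [Z]\mapsto\{q\in F_M\ \mid\ q_{|Z}=0\}.$$
For $f\in U$, the space $\kappa_M(f)$ consists of the elements of $F_M$ that vanish on $\nu^{-1}(f)$.

\begin{lemma}\label{lift}
Let $T$ be a model of $Y$, and let $X_T$ be the reduced closure of $\nu^{-1}(U)$ in $T\times_YX$. The following are equivalent:
\begin{enumerate}
\item[(i)] there is a $Y$-morphism $T\to\HH$;
\item[(ii)] for every $M$, the restriction of $\kappa_M$ to $U$ extends to $T$;
\item[(iii)] $X_T$ is flat over $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (i) implies (ii). Also (iii) implies (i), because the ranks of the locally free sheaves $\cC_M(X_T)$ can be read over $U$.

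Assume (ii). The extension of $\kappa_M$ defines a locally free quotient of $\OO_T\otimes F_M$, which agrees over $U$ with the quotient $\cC_M(X_T)$. Neither sheaf has a nonzero local section vanishing over $U$: the first is locally free, and $\nu^{-1}(U)$ is dense in the reduced scheme $X_T$. So the two quotient maps have the same kernel. Thus $\cC_M(X_T)$ is locally free for every $M$, which is (iii).
\end{proof}

\section{The symplectic reduction for $GL_n$, $O_n$ and $Sp_n$}\label{secred}

We return to the setting of Theorems A and B. The following table defines a vector space $E$, a connected group $H$ with Lie algebra $\hh\subset\End(E)$, and two integers $r\geq\delta\geq1$.
$$
\begin{array}{c|c|c|c|c}
G&E&H&r&\delta\\ \hline
GL(V)&\CC^m&GL(E)&\min(n,\lfloor m/2\rfloor)&1\\
O(V)&\CC^{2m},\ \text{symplectic}&Sp(E)&\min(n,m)&1\\
Sp(V)&\CC^{2m},\ \text{orthogonal}&SO(E)&\min(n,2\lfloor m/2\rfloor)&2
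\end{array}
$$
We write the points of $W$ as pairs $(u,v)\in\Hom(E,V)\times\Hom(V,E)$. For $GL(V)$ all pairs occur. In the other two cases, which we call the \textit{bilinear cases}, $W=\Hom(E,V)$ and $v$ is the adjoint of $u$, defined by $\langle ue,x\rangle=\langle e,vx\rangle$. The natural action of $H$ on $W$ commutes with that of $G$, and
$$\mu^{-1}(0)=\{(u,v)\in W\ \mid\ uv=0\}.$$

\subsection{The quotient morphism}

The \textit{first fundamental theorem} (\cite{We}, \cite[\S9.1.4, \S11.2.1]{Pr}) says that the $G$-invariants of any number of vectors and covectors are generated by their pairings; in the bilinear cases one identifies $V^*$ with $V$ and pairs any two arguments. In particular, the quotient morphism is
$$\nu(u,v)=vu\in\hh.$$

Let $B$ be the variety of flags $b=(L\subset K)$ in $E$ with $\dim L=\dim E/K=r$, and with $K=L^\perp$ in the bilinear cases. For $b\in B$ we put
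\begin{align*}
W_b&:=\{(u,v)\in W\ \mid\ u(K)=0,\ v(V)\subset L\}\subset\mu^{-1}(0),\\
J_b&:=\{f\in\hh\ \mid\ f(K)=0,\ f(E)\subset L\}\subset\Hom(E/K,L).
\end{align*}
Choose bases of $L$ and $E/K$, dual to each other in the bilinear cases. Then $J_b$ becomes the space of all, resp.\ symmetric, resp.\ skew-symmetric $r\times r$ matrices, for $G=GL(V)$, resp.\ $O(V)$, resp.\ $Sp(V)$. The stabilizer of $b$ in $H$ realizes all changes of such bases, so its orbits in $J_b$ are given by the rank.

Since $r\leq n$, we have $\nu(W_b)=J_b$. Conversely, if $uv=0$, then $f=vu$ has square zero and rank at most $n$, and this rank is even if $G=Sp(V)$. Thus $\rk(f)\leq r$ and $\Im(f)\subset\Ker(f)$, where $\Ker(f)=\Im(f)^\perp$ in the bilinear cases. So $f$ lies in some $J_b$, and
$$\mu^{-1}(0)/\!/G=\bigcup_{b\in B}J_b.$$
The variety $B$ is homogeneous under $H$, except when $G=Sp(V)$ and $r=m$. In that case it consists of two orbits, which give the two components of $\mu^{-1}(0)/\!/G$, and we replace $B$ by the orbit corresponding to $Y$.

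Consider the vector bundle
$$S:=\{(b,f)\in B\times\hh\ \mid\ f\in J_b\}$$
over $B$, and the projection $\pi:S\to Y$. The elements of rank $r$ form a dense open $H$-orbit $U\subset Y$. Over $U$ the map $\pi$ is an isomorphism, the flag of $f$ being $\Im(f)\subset\Ker(f)$. So $\pi$ is a desingularization, known as the Jacobson-Morozov resolution. The complement $D:=S\setminus U$ is the divisor cut out by the determinant or the Pfaffian, and the pairs with $\rk(f)=r-\delta$ form a dense $H$-orbit $D^\circ\subset D$.

By generic flatness and homogeneity, $\nu$ is flat over $U$. Its fibers over $U$ are reduced, since the action map $H\times\nu^{-1}(f)\to\nu^{-1}(U)$ is smooth and $X$ is reduced.

\subsection{Comparison of $S$ with the symplectic desingularizations}

\begin{lemma}\label{form}
The form $\omega$ extends to a regular $2$-form $\omega_S$ on $S$, which is non-degenerate if and only if $\dim E=2r$.
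\end{lemma}

\begin{proof}
The trace form identifies the cotangent space $T^*_bB$ with
$$\{f\in\hh\ \mid\ f(E)\subset K,\ f(K)\subset L,\ f(L)=0\}.$$
This space contains $J_b$ and maps onto $\Hom(K/L,L)$. Hence $S$ is a subbundle of $T^*B$, and $S=T^*B$ if and only if $L=K$. The projection $T^*B\to\hh$ is the moment map for $H$, so the canonical symplectic form, with a suitable sign, restricts to $\omega$ on the orbit $U$. Let $\omega_S$ be its restriction to $S$. The zero section is isotropic, so $\omega_S$ can be non-degenerate only if $\dim S\geq2\dim B$, that is, only if $S=T^*B$.
\end{proof}

The next result is needed only for the uniqueness in Theorem A and the domination in Theorem B. It can be read off from the classification quoted in \cite[\S2.2]{Te2}, but a direct proof is short. The comparison of sections in Step 2 follows the proof of \cite[Theorem 2.2]{FN}.

\begin{proposition}\label{dominate}
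For every symplectic desingularization $\tau:T\to Y$, the birational map $\sigma:=\tau^{-1}\circ\pi:S\dashrightarrow T$ is a morphism.
\end{proposition}

\begin{proof}
\textit{Step 1: a line bundle on $S$ with a section that is not identically zero on $D$ is globally generated.}

Take a basis $e_1,\ldots,e_d$ of $E$, with antidiagonal Gram matrix in the bilinear cases, such that the first $r$ and the first $d-r$ vectors span a flag $b\in B$. Use the upper triangular Borel subgroup of $H$. For a simple root $\alpha$, let $H_\alpha$ be the subgroup generated by the root subgroups of $\pm\alpha$. Our line bundle is the pull-back of a line bundle on $B$. By the Borel-Weil theorem, the latter is globally generated if it has nonnegative degree on the curve $H_\alpha b$ whenever $H_\alpha$ moves $b$. The simple roots concerned are among
\begin{itemize}
\item $\epsilon_r-\epsilon_{r+1}$ and $\epsilon_{m-r}-\epsilon_{m-r+1}$, if $H=GL(E)$;
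\item $\epsilon_r-\epsilon_{r+1}$ and $2\epsilon_r$, if $H=Sp(E)$;
\item $\epsilon_r\pm\epsilon_{r+1}$ and $\epsilon_{r-1}+\epsilon_r$, if $H=SO(E)$.
\end{itemize}
In each case $H_\alpha$ fixes the first $r-\delta$ and the last $r-\delta$ basis vectors, and preserves the span of the others. Choose $f\in J_b$ that maps the span of the last $r-\delta$ vectors onto the span of the first $r-\delta$, and kills the remaining basis vectors. Then $H_\alpha$ fixes $f$, so $H_\alpha b\times\{f\}$ is a complete curve in the orbit $D^\circ$. Some $H$-translate of this curve passes through a point where the section is nonzero. Hence the degree is nonnegative, as required.

\textit{Step 2: comparison of sections.}

As $S$ and $T$ are smooth and proper over $Y$, the maps $\sigma$ and $\rho:=\sigma^{-1}$ are regular on open subsets $S_0\subset S$ and $T_0\subset T$ whose complements have codimension at least $2$. The form $\rho^*\omega_S$ is non-degenerate, so $\rho$ is \'etale on $T_0$ by Lemma \ref{etale}. After removing from $T_0$ a subset of codimension at least $2$, we may therefore assume $\rho(T_0)\subset S_0$. If $\cA$ is a line bundle on $T$, then $\sigma^*\cA$ extends from $S_0$ to a line bundle $\cA_S$ on $S$, and
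$$\sigma^*:\ H^0(T,\cA)\to H^0(S,\cA_S)$$
is bijective, with inverse $\rho^*$.

\textit{Step 3: conclusion.}

Lemma \ref{etale}, applied to $\tau^{-1}(U)\to U$, shows that $\sigma$ is regular on $U$. Let $x\in D$. By properness, the closure of the graph of $\sigma_{|D\cap S_0}$ contains a point $(x,y)$. Let $T_1$ be an affine open neighborhood of $y$. Its complement in the smooth variety $T$ is a divisor, so $T_1=\{a\neq0\}$ for a section $a$ of a line bundle $\cA$. Since $T_1$ meets $\sigma(D\cap S_0)$, the section $\sigma^*a$ is not identically zero on $D$. By Steps 1 and 2, there is $a'\in H^0(T,\cA)$ with $(\sigma^*a')(x)\neq0$.

The function $\sigma^*a/\sigma^*a'$ is regular at $x$, and $a'/a$ is regular at $y$. Their product is $1$ on the graph of $\sigma$ near $(x,y)$, hence also at $(x,y)$. Thus $x$ lies in $S_1:=\{\sigma^*a\neq0\}$. Now $\sigma$ maps $S_1\cap S_0$ into the affine variety $T_1$, so it extends to $S_1$ by normality.
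\end{proof}

\section{The main component for $GL_n$, $O_n$ and $Sp_n$}\label{secmain}

We construct a morphism $\phi:\HH\to S$ (Proposition \ref{toS}), decide when it is an isomorphism in the cases we need (Proposition \ref{flat}), and show that it is a blow-up when $n=r=2\delta$ (Proposition \ref{blowup}).

\subsection{The covariants}

\begin{lemma}\label{onedegree}
For every $M\in\Irr(G)$, the $\CC[W]^G$-module $\Mor^G(W,M)$ is generated by homogeneous covariants of a single degree.
\end{lemma}

\begin{proof}
As $V$ is faithful, there is a surjection of $G$-modules $p:V_1\otimes\cdots\otimes V_d\to M$ with each $V_i$ equal to $V$ or $V^*$. Choose one with $d$ minimal. Since $p$ splits, every covariant $W\to M$ is of the form $p\circ q$ for a covariant $q:W\to V_1\otimes\cdots\otimes V_d$. View $q$ as an invariant function on $W\times V_1^*\times\cdots\times V_d^*$, linear in each of the last $d$ arguments. By the first fundamental theorem we may assume that $q$ is a product of pairings.

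If two of the last $d$ arguments are paired with each other, then $q$ takes its values in a submodule isomorphic to a tensor product of $d-2$ factors. In this case $p\circ q=0$, by minimality of $d$. Otherwise each of them is paired with a vector or covector coming from $W$, and $q$ is an invariant times a covariant of degree $d$.
\end{proof}

From now on, $F_M$ is the space of all homogeneous covariants $W\to M$ of the lowest degree in which a nonzero one exists (and $F_M=0$ if there is none). It is $H$-stable, and it generates $\Mor^G(W,M)$ by Lemma \ref{onedegree}. The map $\kappa_M$ is therefore $H$-equivariant on $U$. Since $\nu^{-1}(t^2f)=t\cdot\nu^{-1}(f)$ and every element of $F_M$ is homogeneous, we also have
\begin{equation}\label{scaling}
\kappa_M(tf)=\kappa_M(f)\qquad\text{for all } f\in U,\ t\in\CC^*.
\end{equation}

\begin{proposition}\label{toS}
There is a $Y$-morphism $\phi:\HH\to S$.
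\end{proposition}

\begin{proof}
Let $f\in U$, and put $L=\Im(f)$, $K=\Ker(f)$. It suffices to extend $f\mapsto(L\subset K)$ to a morphism $\HH\to B$, because $S$ is the closure of the graph of this map in $B\times Y$.

The linear covariants with values in $V$ and $V^*$ are $(u,v)\mapsto u(e)$ and $(u,v)\mapsto\lambda\circ v$, with $e\in E$ and $\lambda\in E^*$. Thus $F_V=E$, $F_{V^*}=E^*$, and
$$\kappa_V(f)=\bigcap\Ker(u),\qquad \kappa_{V^*}(f)^\perp=\sum\Im(v),$$
where $(u,v)$ runs over $\nu^{-1}(f)$. We show that these two subspaces are $L$ and $K$, in an order independent of $f$. Since $\kappa_V$ and $\kappa_{V^*}$ are defined on all of $\HH$, this gives the extension.

Every $(u,v)\in\nu^{-1}(f)$ satisfies $L\subset\Im(v)\subset\Ker(u)\subset K$. Consequently
\begin{equation}\label{rigid}
\Im(v)=L\ \text{ and }\ \Ker(u)=K\qquad\text{if } r=n \text{ or } \dim E=2r,
\end{equation}
which settles these cases. Two cases remain. In each, we give two subspaces $\Lambda$, with intersection $L$ and sum $K$, for which the fiber contains a point with $\Im(v)=\Ker(u)=\Lambda$.
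\begin{itemize}
\item $G=GL(V)$, $m=2r+1$ and $n\geq r+1$. For $\Lambda=L$, take an injection $u:E/L\to V$ and choose $v:V\to L$ with $vu=f$. For $\Lambda=K$, take a surjection $v:V\to K$ and choose $u:E/K\to V$ with $vu=f$.
\item $G=Sp(V)$, $m=r+1$ and $n\geq r+2$. Let $\Lambda$ be either of the two maximal isotropic subspaces containing $L$. The skew form $\langle e,fe'\rangle$ has rank $r$ on the $(r+1)$-dimensional space $E/\Lambda$, so it is induced by an injection $u:E/\Lambda\to V$. Then $vu=f$ and $\Im(v)=\Lambda^\perp=\Lambda$.\qedhere
\end{itemize}
\end{proof}

\subsection{The flatness criterion}\label{secflat}

\begin{proposition}\label{flat}
Assume that $r=n$ or $\dim E=2r$. Then $\phi$ is an isomorphism if and only if $n\geq2r-\delta$.
\end{proposition}

\begin{proof}
The vector bundle over $B$ with fibers $W_b$ is an irreducible closed subvariety of $S\times_YX$. By (\ref{rigid}) it contains $\nu^{-1}(U)$ as an open subset, so it equals $X_S$. Locally over $B$, the map $X_S\to S$ is the product of the identity and $\nu_b:W_b\to J_b$, the restriction of $\nu$. By Lemma \ref{lift}, $\phi$ is an isomorphism if and only if $\nu_b$ is flat.

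A morphism of smooth varieties is flat if and only if all its nonempty fibers have the expected dimension. As $\nu_b$ is homogeneous, no fiber has larger dimension than $\nu_b^{-1}(0)$. So $\nu_b$ is flat if and only if $\nu_b^{-1}(0)$ has codimension at least $\dim J_b$ in $W_b$.

For $0\leq k\leq r$, let $N_k\subset\nu_b^{-1}(0)$ be the locus where $u:E/K\to V$ has rank $r-k$. This rank condition has codimension $k(n-r+k)$. For $GL(V)$, the equation $vu=0$ adds $r(r-k)$ linear conditions on $v$, and $\dim J_b=r^2$. In the bilinear cases, put $\eps=1$ for $O(V)$ and $\eps=-1$ for $Sp(V)$, so that $\dim J_b=\frac12r(r+\eps)$. The equation $vu=0$ now says that $\Im(u)$ is isotropic. This is possible exactly when $2(r-k)\leq n$, and it has codimension $\frac12(r-k)(r-k+\eps)$ in the Grassmannian. With $c:=2r-n$ we obtain, whenever $N_k\neq\emptyset$,
$$
\dim J_b-\mathrm{codim}\,N_k=
\begin{cases}
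k(c-k)&\text{for } GL(V),\\
k\left(c-\frac{3k-1}{2}\right)&\text{for } O(V),\\
k\left(c-\frac{3k+1}{2}\right)&\text{for } Sp(V).
\end{cases}
$$
For $k\geq1$ the second factor is at most $c-\delta$. Hence $\nu_b$ is flat if $c\leq\delta$.

If $c>\delta$, take $k=\lceil c/2\rceil$. Then $1\leq k\leq r$ and $N_k\neq\emptyset$. The second factor is at least $\frac{c-1}{2}$, resp.\ $\frac{c-1}{4}$, resp.\ $\frac{c-2}{4}$ (for $Sp(V)$, note that $c$ is even). It is positive, so $\nu_b$ is not flat.
\end{proof}

\subsection{Study of the case \texorpdfstring{$n=r=2\delta$}{n=r=2 delta}}

Here $G$ is $GL_2$, $O_2$ or $Sp_4$. Let $\PP(S)\to B$ be the bundle of lines in $S$. The blow-up of $S$ along its zero section is the smooth variety
$$Bl_0(S)=\{(\ell,f)\in\PP(S)\times_BS\ \mid\ f\in\ell\}.$$

\begin{proposition}\label{blowup}
If $n=r=2\delta$, then $\HH\cong Bl_0(S)$ over $Y$.
\end{proposition}

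\begin{proof}
We construct $Y$-morphisms in both directions.

A nonzero element of $J_b$ has rank $2\delta$ or $\delta$. Hence the smooth variety $\PP(S)$ has just two $H$-orbits: the open orbit $U/\CC^*$ and the divisor $D^\circ/\CC^*$. By (\ref{scaling}), each $\kappa_M$ descends to $U/\CC^*$ and defines an equivariant rational map $\PP(S)\dashrightarrow\Gr(F_M)$. Its locus of indeterminacy is $H$-stable and has codimension at least $2$, so it is empty. Thus every $\kappa_M$ extends to $Bl_0(S)$, and Lemma \ref{lift} gives a morphism $Bl_0(S)\to\HH$.

For the other direction, it suffices to extend the projection $U\to\PP(S)$ to $\HH$. Indeed, together with $\phi$, the extension maps $\HH$ to the closure of $U$ in $\PP(S)\times_BS$, which is $Bl_0(S)$.

Let $M$ be the space of endomorphisms of $V$, self-adjoint in the bilinear cases, modulo the scalars. It is an irreducible $G$-module, of dimension $3$, $2$, $5$ for $GL_2$, $O_2$, $Sp_4$. It does not occur in $\CC[W]$ in degree $0$ or $1$. In degree $2$ its multiplicity space is $E\otimes E^*$, resp.\ $S^2E$, resp.\ $\Lambda^2E$, which is $\hh$ in each case. So $F_M=\hh$, where $\xi\in\hh$ corresponds to the covariant
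$$(u,v)\mapsto u\xi v \pmod{\CC\,\mathrm{id}_V}.$$

For $b=(L\subset K)\in B$, denote by $\bar\xi:L\to E/K$ the map induced by $\xi$. The spaces $J'_b:=\{\bar\xi\ \mid\ \xi\in\hh\}$ form a vector bundle $S'$ over $B$. Let $f\in U$ have flag $b$, and view it as an isomorphism $\bar f:E/K\to L$. By (\ref{rigid}), any point of $\nu^{-1}(f)$ gives isomorphisms $\bar u:E/K\to V$ and $\bar v:V\to L$ with $\bar v\bar u=\bar f$. Since $u\xi v=\bar u\,\bar\xi\,\bar v$, we find
\begin{equation}\label{inverse}
\kappa_M(f)=\{\xi\in\hh\ \mid\ \bar\xi\in\CC\bar f^{-1}\}.
\end{equation}

In bases of $L$ and $E/K$ chosen as before, $J_b$ and $J'_b$ are the same space of matrices: all $2\times2$, symmetric $2\times2$, or skew-symmetric $4\times4$. On these spaces the map $a\mapsto\det(a)\,a^{-1}$, or $a\mapsto\Pf(a)\,a^{-1}$ in the last case, is a linear automorphism: it permutes the entries up to sign. Hence $[\bar f]\mapsto[\bar f^{-1}]$ extends to an isomorphism $\PP(S)\cong\PP(S')$ over $B$.

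Let $z\in\HH$, and let $b$ be the flag of $\phi(z)$. Then $\kappa_M(z)$ contains the kernel of $\hh\to J'_b$ as a hyperplane: this is a closed condition on $z$, and it holds on $U$ by (\ref{inverse}). The image of $\kappa_M(z)$ in $J'_b$ is therefore a line. We obtain a morphism $\HH\to\PP(S')\cong\PP(S)$, which by (\ref{inverse}) extends the projection $U\to\PP(S)$.
\end{proof}

\subsection{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem A]
If $\gamma$ is a symplectic desingularization, then the symplectic form of $\HH$ is $\phi^*\omega_S$, so $\phi$ is an isomorphism by Lemma \ref{etale}. Thus $\gamma$ is a symplectic desingularization if and only if $\phi$ is an isomorphism and $\omega_S$ is non-degenerate. By Lemma \ref{form} and Proposition \ref{flat}, this means that
$$\dim E=2r\quad\text{and}\quad n\geq2r-\delta.$$
For $GL(V)$ these conditions say that $m$ is even and $n\geq m-1$. For $O(V)$ they say that $n\geq2m-1$. For $Sp(V)$ they say that $m$ is even and $n\geq2m-2$.

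Suppose that they hold, and let $T\to Y$ be any symplectic desingularization. The morphism $\HH\cong S\to T$ of Proposition \ref{dominate} is then an isomorphism, by Lemma \ref{etale}.
\end{proof}

\begin{proof}[Proof of Theorem B]
In each listed case we have $n=r=\delta$ or $n=r=2\delta$. In the first situation $\HH\cong S$ by Proposition \ref{flat}, and in the second $\HH\cong Bl_0(S)$ by Proposition \ref{blowup}. So $\HH$ is smooth, and $\gamma$ is a desingularization.

If $T\to Y$ is a symplectic desingularization, then Propositions \ref{toS} and \ref{dominate} give $Y$-morphisms $\HH\to S\to T$. No case of Theorem B appears in the list of Theorem A, so the composite is not an isomorphism.
\end{proof}

\begin{thebibliography}{Te2}

\bibitem[AB]{AB} V.~Alexeev and M.~Brion, \textit{Moduli of affine schemes with reductive group action}, J. Algebraic Geom. \textbf{14} (2005), 83--117.

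\bibitem[Be]{Be} T.~Becker, \textit{An example of an $SL_2$-Hilbert scheme with multiplicities}, Transform. Groups \textbf{16} (2011), 915--938; arXiv:1010.3622.

\bibitem[Br]{Br} M.~Brion, \textit{Invariant Hilbert schemes}, in: Handbook of Moduli, Vol.~I, Adv. Lect. Math. \textbf{24}, International Press, 2013; arXiv:1102.0198.

\bibitem[BF]{BF} M.~Brion and B.~Fu, \textit{Symplectic resolutions for conical symplectic varieties}, arXiv:1310.8193.

\bibitem[Fu]{Fu} B.~Fu, \textit{Symplectic resolutions for nilpotent orbits}, Invent. Math. \textbf{151} (2003), 167--186.

\bibitem[FN]{FN} B.~Fu and Y.~Namikawa, \textit{Uniqueness of crepant resolutions and symplectic singularities}, Ann. Inst. Fourier \textbf{54} (2004), 1--19; arXiv:math/0306091.

\bibitem[HS]{HS} M.~Haiman and B.~Sturmfels, \textit{Multigraded Hilbert schemes}, J. Algebraic Geom. \textbf{13} (2004), 725--769.

\bibitem[LT]{LT} C.~Lehn and R.~Terpereau, \textit{Invariant deformation theory of affine schemes with reductive group action}, J. Pure Appl. Algebra \textbf{219} (2015), 4168--4202; arXiv:1402.5385.

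\bibitem[OZ]{OZ} A.~Oneto and E.~Zatini, \textit{Remarks on Nash blowing-up}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{49} (1991), 71--82.

\bibitem[Pr]{Pr} C.~Procesi, \textit{Lie Groups: An Approach through Invariants and Representations}, Universitext, Springer, 2007.

\bibitem[Te0]{Te0} R.~Terpereau, \textit{Sch\'emas de Hilbert invariants et th\'eorie classique des invariants}, thesis, Grenoble, 2012; arXiv:1211.1472.

\bibitem[Te1]{Te1} R.~Terpereau, \textit{Invariant Hilbert schemes and desingularizations of quotients by classical groups}, Transform. Groups \textbf{19} (2014), 247--281; arXiv:1301.4020.

\bibitem[Te2]{Te2} R.~Terpereau, \textit{Invariant Hilbert schemes and desingularizations of symplectic reductions for classical groups}, Math. Z. \textbf{277} (2014), 339--359; arXiv:1303.3032.

\bibitem[We]{We} H.~Weyl, \textit{The Classical Groups: Their Invariants and Representations}, Princeton University Press, 1939.

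\end{thebibliography}

\end{document}
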